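\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Sharp diameter growth]{Sharp diameter growth for noncompact RCD(0,N) spaces with subquadratic volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\begin{abstract}
We prove that a noncompact $\RCD(0,N)$ space with volume growth $o(r^2)$ either splits or has sublinear diameter growth. For volume growth $r^{1+\beta}$ with $\beta<1$ we obtain an explicit exponent for the diameter of geodesic spheres, and for linear volume growth we obtain the bound $\exp(o(\sqrt{\log r}))$. Both are sharp on manifolds of every dimension $N\geq4$. We also bound the essential dimension of tangent cones at infinity by the volume growth, and give applications to fundamental groups and harmonic functions.
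\end{abstract}
\maketitle

\section{Introduction}

The $\RCD(0,N)$ condition is a synthetic form of `nonnegative Ricci curvature and dimension at most $N$' for metric measure spaces, see \cite{EKS,Gig15}. It is stable under pointed measured Gromov--Hausdorff (pmGH) convergence, so it passes to tangent cones at infinity. By Gigli's theorem \cite{Gig13}, an $\RCD(0,N)$ space containing a line splits off a factor $\R$.

Let $(X,d,m)$ be a noncompact $\RCD(0,N)$ space and fix $p\in X$. We write
$$V(r)=m(B_p(r)),\qquad D(r)=\diam(\partial B_p(r)),$$
where $\partial B_p(r)=\{x: d(p,x)=r\}$ and the diameter is measured with $d$. As on manifolds, where the result is due to Calabi and Yau, $V$ grows at least linearly.

Sormani \cite{Sor00a} proved that a manifold with nonnegative Ricci curvature and $V(r)=O(r)$ either splits or satisfies $D(r)=o(r)$. Huang \cite[Theorems 1.2 and 1.3]{H} extended this to $\RCD(0,N)$ spaces by means of an almost rigidity theorem for cylinders. His argument gives no rate.

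Later improvements need further hypotheses. For linear volume growth, Zhu \cite{Zhu} showed that the level sets of Busemann functions have bounded diameter if the volume of unit balls is bounded below. Without this assumption the diameter can grow logarithmically \cite{Sor98}. For faster volume growth, Ye \cite{Ye}, building on work of Shen and Wei, proved the dichotomy when $V(r)=o(r^{1+\beta})$, $0<\beta\leq1$, and unit balls at distance $r$ have volume at least $cr^{\beta-1}$. Navarro, Pan and Zhu \cite{NPZ26} asked whether sublinear diameter growth follows from
\begin{equation}\label{RV}
\limsup_{r\to\infty}V(sr)/V(r)=o(s^2)\quad\text{as }s\to\infty,
\end{equation}
a condition which implies $V(r)=o(r^2)$.

Our main result weakens the hypothesis of the Sormani--Huang theorem and strengthens its conclusion. For $N>2$ and $0\leq\beta<1$, let
$$\alpha_N(\beta)=\frac{\beta+\sqrt{(N-2)\beta(N-1-\beta)}}{N-1}.$$
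This is the larger root of $\alpha^2+\frac{(\alpha-\beta)^2}{N-2}=\beta$, so $\alpha_N(\beta)\leq\sqrt\beta$.

\begin{thm}\label{main}
Let $(X,d,m)$ be a noncompact $\RCD(0,N)$ space which does not split, and assume $V(r)=o(r^2)$.
\begin{enumerate}
\item For all large $r$ we have $D(r)^2\leq C(N)\,V(r)/V(1)$. In particular, $D(r)=o(r)$.
\item If $N>2$ and $V(r)\leq r^{1+\beta+o(1)}$ with $0\leq\beta<1$, then
$$D(r)\leq r^{\alpha_N(\beta)+o(1)}.$$
\item If $V(r)=O(r)$, then
$$D(r)\leq\exp\bigl(o(\sqrt{\log r})\bigr).$$
\end{enumerate}
The same bounds hold for $\diam(b^{-1}(r))$, where $b$ is the Busemann function of any ray from $p$.
\end{thm}

A two-dimensional cone shows that $o(r^2)$ cannot be replaced by $O(r^2)$. The two rates are optimal as well.

\begin{thm}\label{sharp}
Let $N\geq4$ be an integer. There are complete smooth metrics with nonnegative Ricci curvature on $\R^2\times S^{N-2}$, which do not split, of the following two kinds.
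\begin{enumerate}
\item Given $\beta\in(0,1)$, we have $V(r)=O(r^{1+\beta})$, and $D(r)\geq cr^{\alpha_N(\beta)}$ for some $c>0$ and all large $r$.
\item Given a positive function $\varepsilon(r)\to0$, we have $V(r)=O(r)$, and $D(r)\geq\exp(\varepsilon(r)\sqrt{\log r})$ for arbitrarily large $r$.
\end{enumerate}
\end{thm}

The first step towards Theorem \ref{main} is a higher-dimensional form of the Calabi--Yau estimate.

\begin{thm}\label{dim}
Let $(X,d,m)$ be a noncompact $\RCD(0,N)$ space and let $r_i\to\infty$. If $(X,p,d/r_i,m/V(r_i))$ converges to a space of essential dimension $k$, then
$$\liminf_{i\to\infty}V(r_i)/r_i^k>0.$$
\end{thm}

Ye \cite{Ye} conjectured such a statement for manifolds whose unit balls have volume bounded below, leaving the notion of dimension open. Assuming that all tangent cones at infinity are metric cones, he found one whose upper box dimension is at most $\liminf\log V(r)/\log r$. Theorem \ref{dim} proves the conjecture for the essential (or rectifiable) dimension, with no assumption on unit balls.

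Theorem \ref{main} has the following consequences.

\begin{cor}\label{pi1}
A complete manifold with nonnegative Ricci curvature and $V(r)=o(r^2)$ has finitely generated fundamental group.
\end{cor}

This answers Question 1.4(1) of \cite{NPZ24}. Theorem \ref{main}(1) also answers the question about \eqref{RV}, the only exceptions being products of $\R$ with a compact space. The next corollary extends \cite[Theorem 1.4]{H}.

\begin{cor}\label{harm}
A space as in Theorem \ref{main} has no nonconstant harmonic function of polynomial growth. If moreover $V(r)=O(r)$, every nonconstant harmonic function $f$ satisfies
$$\log\sup_{B_p(r)}|f|\geq r\exp\bigl(-o(\sqrt{\log r})\bigr).$$
\end{cor}

We neither use nor refine the almost rigidity theorem of \cite{H}. Its place is taken by two heat kernel estimates, proved in Section \ref{sec3}. The first says that, for $r\leq R$, a definite fraction of the points $z\in B_p(R)$ satisfy
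$$m(B_z(\sqrt{rR}))^2\geq c\,V(r)V(R).$$
It combines the integral maximum principle \cite{Gri} with a Gaussian lower bound having the exact exponent. An earlier bound with this exponent, due to Xu \cite{Xu}, loses a polynomial factor, which we must avoid.

The second estimate controls the Nash entropy of the heat kernel as its base point moves. This viewpoint appears in Bamler's work on Ricci flow \cite{Bam} and in Ge's work on volume growth under positive scalar curvature \cite{Ge}.

Theorems \ref{dim}, \ref{main} and \ref{sharp} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6} respectively.

\section{Preliminaries}

All spaces below are noncompact $\RCD(0,N)$ spaces with $1<N<\infty$ and with measure of full support. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $N$. We write $d_x=d(x,\cdot)$ and $V(x,r)=m(B_x(r))$, and $\lip$ is the pointwise Lipschitz constant.

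\subsection{Volume and dimension}

By the Bishop--Gromov inequality, $V(x,\cdot)$ is locally absolutely continuous and $r^{1-N}\partial_rV(x,r)$ is nonincreasing. Hence, for $0<s\leq r$,
\begin{equation}\label{CY}
V(x,s)\leq C\frac srV(x,r),\qquad m\bigl(B_x(r+s)\setminus B_x(r)\bigr)\geq c\frac srV(x,r).
\end{equation}
For the first inequality, put $B_x(s)$ in an annulus of width $2s$ about a point at distance $2r$ from $x$. For the second, compare with $B_x(2r)\setminus B_x(r)$, which contains a ball of radius $r/2$.

Given $y$, almost every $x$ is joined to $y$ by a unique geodesic $\sigma^x:[0,1]\to X$. For $t<1$, the map $x\mapsto\sigma^x_t$ pushes $m$ forward to a measure at most $(1-t)^{-N}m$, see \cite{GRS}. We refer to this as measure contraction.

There is an integer $k\geq1$, the essential dimension, such that the tangent cone at almost every point is $\R^k$ \cite{BS}. It is also the dimension of the tangent module \cite{GP}. If $k=1$, the space is a line or a half-line, and its measure is $e^{\psi}\mathcal L^1$ with $e^{\psi/N}$ concave \cite{KL}.

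\subsection{Heat flow}

Let $P_t$ be the heat semigroup and $H_t$ its kernel. By \cite{JLZ}, and \cite{Dav} for the time derivative, for every $\epsilon\in(0,1]$ we have
\begin{equation}\label{gauss}
\begin{gathered}
H_t(x,\cdot)\geq\frac{c(N,\epsilon)}{V(x,\sqrt t)}e^{-\frac{d_x^2}{(4-\epsilon)t}},\\
H_t(x,\cdot)+\sqrt t\,|\nabla H_t(x,\cdot)|+t|\partial_tH_t(x,\cdot)|\leq\frac{C(N,\epsilon)}{V(x,\sqrt t)}e^{-\frac{d_x^2}{(4+\epsilon)t}}.
\end{gathered}
\end{equation}
We use the following four inequalities with their exact constants:
\begin{gather}
H_t(y,w)\leq2^{N/2}e^{d(x,w)^2/4t}H_{2t}(y,x),\label{LY}\\
P_td_x^2\leq d_x^2+2Nt,\label{lap}\\
P_tg(z)\leq\log P_te^g(y)+\frac{d(y,z)^2}{4t},\label{LH}\\
\lip(P_tg)^2+\frac{2t}N(\Delta P_tg)^2\leq P_t|\nabla g|^2.\label{BL}
\end{gather}
These are the Li--Yau Harnack inequality \cite{J15}, the integrated Laplacian comparison \cite{Gig15}, Wang's log-Harnack inequality (see \cite{AGS}) and the Bakry--Ledoux estimate \cite{EKS}. By truncation, \eqref{LH} holds for every continuous $g$ bounded above.

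Call a locally Lipschitz function $g$ \emph{moderate} if $|g|+|\nabla g|=O(e^{\delta d_p^2})$ for every $\delta>0$. By \eqref{gauss}, $\log H_t(x,\cdot)$ is moderate. For moderate $g$, the functions $P_tg$, $\Delta P_tg=\partial_tP_tg$ and $P_t|\nabla g|^2$ are continuous, and are locally uniform limits of the corresponding functions for cutoffs of $g$. Together with the local Sobolev-to-Lipschitz property, this shows that \eqref{BL}, usually stated almost everywhere for $g\in W^{1,2}$, holds at every point for every moderate $g$.

Define the Nash entropy and its logarithmic derivative by
$$S_t(x)=-\int H_t(x,\cdot)\log H_t(x,\cdot)\,dm,\qquad I_t=2t\,\partial_tS_t.$$
By \eqref{gauss} and \eqref{lap},
\begin{equation}\label{SV}
|S_t(x)-\log V(x,\sqrt t)|\leq C.
\end{equation}

\subsection{Convergence of functions}

Suppose $X_i\to Y$ in the pmGH sense. We recall the following facts from \cite{GMS,AH}.
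\begin{enumerate}
\item Strong $L^2$ convergence of uniformly bounded functions is preserved by sums, by products, and by composition with Lipschitz functions vanishing at $0$.
\item If $f_i\to f$ strongly and $g_i\to g$ weakly in $W^{1,2}$, then $\int\langle\nabla f_i,\nabla g_i\rangle\to\int\langle\nabla f,\nabla g\rangle$. If both sequences converge strongly and are uniformly Lipschitz, the integrands converge strongly in $L^2$.
\item The Cheeger energies Mosco-converge, so $P_t$ and $(1-\Delta)^{-1}$ preserve strong $L^2$ convergence.
\end{enumerate}
It follows that if $w_i\to w$ strongly in $L^2$ or in $W^{1,2}$, and $t_i\to0$, then $P_{t_i}w_i\to w$ in the same sense. Indeed, $\|P_tw_i-w_i\|_{L^2}$ increases with $t$, and $P_t$ decreases the energy.

\begin{lem}\label{approx}
The functions $g\in D(\Delta)$ with $g,\Delta g\in L^\infty$ are dense in $W^{1,2}(Y)$. For each such $g$ there are $g_i\in D(\Delta)$ on $X_i$ such that $g_i$, $|\nabla g_i|$ and $\Delta g_i$ are uniformly bounded, $g_i\to g$ strongly in $W^{1,2}$, and $\Delta g_i\to\Delta g$ strongly in $L^2$. For two such sequences, $\langle\nabla g_i,\nabla\tilde g_i\rangle$ is bounded in $W^{1,2}$.
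\end{lem}

\begin{proof}
The class in question is $(1-\Delta)^{-1}(L^2\cap L^\infty)$, which is dense. Choose uniformly bounded $w_i\to g-\Delta g$ strongly in $L^2$, and set $g_i=\int_0^\infty e^{-t}P_tw_i\,dt$. Then $\Delta g_i=g_i-w_i$, the convergence follows from (3), and the gradient bound follows from \eqref{gauss}. The last assertion follows by polarization from
$$\int\bigl|\nabla|\nabla g|^2\bigr|^2\leq4\|\nabla g\|_{L^\infty}^2\int(\Delta g)^2,$$
which holds for Lipschitz $g\in D(\Delta)$ by \cite{Gig18}.
\end{proof}

\section{Properties of the heat kernel}\label{sec3}

\subsection{Balls at midpoints}

\begin{lem}\label{mid}
If $z$ is a midpoint of $x$ and $y$, then for every $t>0$,
$$H_{2t}(x,y)\geq\frac{c}{V(z,\sqrt t)}\,e^{-d(x,y)^2/8t}.$$
\end{lem}

\begin{proof}
Let $g=\log H_t(z,\cdot)-d_x^2/4t$. By \eqref{LY},
$$P_te^g(y)=\int H_t(y,w)e^{-d(x,w)^2/4t}H_t(z,w)\,dm(w)\leq2^{N/2}H_{2t}(x,y).$$
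By \eqref{lap}, $P_tg(z)\geq-S_t(z)-d(x,z)^2/4t-N/2$. Insert these two bounds in \eqref{LH}, and use \eqref{SV} and $d(x,z)=d(y,z)=d(x,y)/2$.
\end{proof}

\begin{prop}\label{interp}
There is $c_0=c_0(N)>0$ such that, for $0<r\leq R$, the set
$$Z=\bigl\{z\in B_p(R)\setminus B_p(R/2):\ V(z,\sqrt{rR})^2\geq c_0V(r)V(R)\bigr\}$$
has measure at least $c_0V(R)$.
\end{prop}

\begin{proof}
Put $u=H_t(p,\cdot)$ and
$$\xi=\frac{\min\{d_p,2R\}^2}{2(t+r^2)},\qquad E(t)=\int u^2e^\xi\,dm.$$
The function $\xi$ is bounded and Lipschitz, and $\partial_t\xi\leq-\frac12|\nabla\xi|^2$. Hence, as in \cite{Gri},
$$E'(t)\leq-2\int\bigl|\nabla u+\tfrac12u\nabla\xi\bigr|^2e^\xi\,dm\leq0.$$
By \eqref{gauss} with $\epsilon=1$, we have $E(r^2)\leq C/V(r)$.

Let $T=2rR$ and $A=B_p(2R)\setminus B_p(R)$. At time $T$ we have $\xi\geq d_p^2/2T-\frac12$ on $A$. Therefore
$$\int_AH_T(p,y)^2e^{d(p,y)^2/2T}\,dm(y)\leq\frac C{V(r)}.$$
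Since $m(A)\geq cV(R)$, the integrand is at most $C/(V(r)V(R))$ on a set $A'\subset A$ with $m(A')\geq m(A)/2$. By Lemma \ref{mid} with $t=rR$, if $c_0$ is small, every midpoint of $p$ and a point of $A'$ lies in $Z$. Measure contraction gives $m(Z)\geq2^{-N}m(A')$.
\end{proof}

\subsection{A gradient inequality for the entropy}

\begin{prop}\label{grad}
For moderate $g$, $t>0$ and $\eta\in\R$, at every point we have
\begin{multline}\label{key}
\lip(P_tg+2t\eta S_t)^2+\frac{2t}N(\Delta P_tg+\eta I_t)^2\\
\leq P_t|\nabla g|^2+4t\eta\,\Delta P_tg+2t\eta^2I_t.
\end{multline}
Moreover, $0\leq I_t\leq N$ and $S_t$ is Lipschitz.
\end{prop}

\begin{proof}
Fix $x$ and let $f=-\log H_t(x,\cdot)$. For every $y$,
$$0\leq P_tf(y)-S_t(y)=\int H_t(y,\cdot)\log\frac{H_t(y,\cdot)}{H_t(x,\cdot)}\,dm\leq\frac{d(x,y)^2}{4t}.$$
The lower bound is Jensen's inequality. The upper bound is \eqref{LH} applied to truncations of the logarithm. Thus $S_t$ may be replaced by $P_tf$ when computing pointwise Lipschitz constants at $x$.

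Integration by parts, justified by \eqref{gauss}, gives
$$P_t\langle\nabla g,\nabla f\rangle(x)=-\int\langle\nabla g,\nabla H_t(x,\cdot)\rangle\,dm=\Delta P_tg(x).$$
In particular,
$$P_t|\nabla f|^2(x)=\Delta P_tf(x)=\int f\,\partial_tH_t(x,\cdot)\,dm=\frac{I_t(x)}{2t}.$$
Now \eqref{key} at $x$ is \eqref{BL} for $g+2t\eta f$. Taking $g=0$ gives the last two assertions.
\end{proof}

\subsection{The entropy along Busemann rays}

Fix a ray $\gamma$ from $p$, and let $b=\lim_{L\to\infty}(L-d_{\gamma_L})$. By \eqref{lap} we have $P_td_y\leq d_y+Nt/d_y$. Taking $y=\gamma_L$ and letting $L\to\infty$ gives $P_tb\geq b$, and hence $\Delta P_tb\geq0$. Taking $y=p$ and using $b\leq d_p$ gives
\begin{equation}\label{excess}
(P_tb-b)(\gamma_u)\leq Nt/u.
\end{equation}

Call a unit speed ray $\sigma$ a Busemann ray if $b(\sigma_u)=b(\sigma_0)+u$. Since $P_tb$ is $1$-Lipschitz, $e_t(u)=(P_tb-b)(\sigma_u)$ is a nonnegative, nonincreasing Lipschitz function of $u$.

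\begin{lem}\label{ray}
Along a Busemann ray $\sigma$, for every $t>0$ and almost every $u$,
$$\Bigl|\frac d{du}S_t(\sigma_u)-\Delta P_tb(\sigma_u)\Bigr|^2\leq\frac Nt|e_t'(u)|.$$
\end{lem}

\begin{proof}
Write $S'=\frac d{du}S_t(\sigma_u)$. Wherever $S'$ and $e_t'$ exist, \eqref{key} gives
$$1+2e_t'+4t\eta S'\leq(1+e_t'+2t\eta S')^2\leq1+4t\eta\,\Delta P_tb+2tN\eta^2$$
for every $\eta$. Take $\eta=(S'-\Delta P_tb)/N$.
\end{proof}

The next estimate is a form of the volume comparison along geodesics of Colding and Naber \cite{CN}, extended to $\RCD$ spaces by Deng \cite{Deng}. Lemma \ref{ray} gives a short proof.

\begin{cor}\label{comp}
For $0<r\leq r'\leq2r$ and $\ell>0$, we have $c\leq V(\gamma_{r'},\ell)/V(\gamma_r,\ell)\leq C$.
\end{cor}

\begin{proof}
By Lemma \ref{ray} for $\sigma=\gamma$, the Cauchy--Schwarz inequality and \eqref{excess},
$$|S_t(\gamma_{r'})-S_t(\gamma_r)|\leq\int_r^{2r}\partial_te_t(u)\,du+N.$$
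By \eqref{excess} again, the average of the right side over $t\in[\ell^2,2\ell^2]$ is at most $3N$. Now use \eqref{SV}.
\end{proof}

\section{Proof of Theorem \ref{dim} and a corollary}\label{sec4}

In the next two statements, $(X_i,p_i,d_i,m_i)$ converges in the pmGH sense to a space $Y$ of essential dimension $k$, and $m_i(B_{p_i}(1))=1$. The argument for the following lemma is in the spirit of the Fubini theorem for collapsing sequences of Cheeger and Colding \cite{CC}.

\begin{lem}\label{content}
For every $\epsilon>0$ there is $\kappa>0$ such that the following holds for all large $i$ and all $\ell>0$. If a Borel set $Z\subset B_{p_i}(1)$ with $m_i(Z)\geq\epsilon$ is covered by $M$ balls of radius $\ell$, then $M\ell^k\geq\kappa$.
\end{lem}

\begin{proof}
On each space, let $\chi=\min\{1,(2-\rho)_+\}$, where $\rho$ is the distance to the base point. For a tuple $u=(u^1,\dots,u^k)$, let $G=(\langle\nabla u^a,\nabla u^b\rangle)$ and $J(u)=\det G\geq0$.

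Take a countable family of functions as in Lemma \ref{approx} which is dense in $W^{1,2}(Y)$. Their gradients generate the tangent module, so at almost every point some $k$-tuple from the family has $J>0$. We can therefore choose finitely many tuples and $\delta>0$ such that the sum $\mathcal J$ of their determinants satisfies
$$\int_Y\chi\,(1-\mathcal J/\delta)_+<\epsilon/2.$$
Approximate these tuples by Lemma \ref{approx}. The same inequality then holds on $X_i$ for large $i$, so $\int_Z\mathcal J\,dm_i\geq\delta\epsilon/2$. Hence one of the tuples $u$ on $X_i$ satisfies
\begin{equation}\label{jac}
\int_ZJ(u)\,dm_i\geq\Lambda^{-1}.
\end{equation}
Here and below, $\Lambda$ denotes constants independent of $i$, $Z$ and $\ell$.

Let $\hat G$ be the adjugate of $G$, and let $W_a=\chi\sum_b\hat G_{ab}\nabla u^b$. Then $\langle W_a,\nabla u^b\rangle=\chi J(u)\delta_{ab}$, and $\|\dv W_a\|_{L^1}\leq\Lambda$ by Lemma \ref{approx}. So the finite measure $\nu=u_\#(\chi J(u)m_i)$ satisfies, for $\phi\in C_c^1(\R^k)$,
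$$\Bigl|\int\partial_a\phi\,d\nu\Bigr|=\Bigl|\int\langle W_a,\nabla(\phi\circ u)\rangle\,dm_i\Bigr|\leq\Lambda\sup|\phi|.$$
Thus $\nu$ has a density of bounded variation. The Sobolev and H\"older inequalities give $\nu(U)\leq\Lambda\mathcal L^k(U)^{1/k}$ for every Borel set $U$.

Since $u$ is $\Lambda$-Lipschitz, $u(Z)$ lies in a union $U$ of balls with $\mathcal L^k(U)\leq\Lambda M\ell^k$. By \eqref{jac}, $\nu(U)\geq\Lambda^{-1}$. The lemma follows.
\end{proof}

\begin{prop}\label{upper}
There is $\Lambda$ such that $m_i(B_{p_i}(r))\leq\Lambda r^k$ for all large $i$ and all $r\in(0,1]$.
\end{prop}

\begin{proof}
Let $Z\subset X_i$ be the set in Proposition \ref{interp} with $R=1$. Choose a maximal $2\sqrt r$-separated subset of $Z$, with $M$ points. The balls of radius $\sqrt r$ about these points are disjoint and lie in $B_{p_i}(2)$, so $M\leq C\,m_i(B_{p_i}(r))^{-1/2}$. On the other hand, Lemma \ref{content} with $\epsilon=c_0$ gives $M(2\sqrt r)^k\geq\kappa$.
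\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
Apply Proposition \ref{upper} to the rescaled spaces, with $r=1/r_i$. This gives $V(1)/V(r_i)\leq\Lambda r_i^{-k}$ for large $i$.
\end{proof}

\begin{cor}\label{sublin}
If $V(r)=o(r^2)$ and $X$ does not split, then $D(r)=o(r)$.
\end{cor}

\begin{proof}
By Theorem \ref{dim}, every tangent cone at infinity is a line or a half-line. The rest is a known argument, see \cite{Ye}.

Suppose $x_i,y_i\in\partial B_p(r_i)$ satisfy $d(x_i,y_i)\geq\epsilon r_i$, with $r_i\to\infty$. Along a subsequence, they converge in a tangent cone at infinity to points on opposite sides of the base point. So a geodesic from $x_i$ to $y_i$ has distance $s_i=o(r_i)$ from $p$.

If $s_i$ has a bounded subsequence, these geodesics subconverge to a line, and $X$ splits. Otherwise, rescaling by $s_i$ gives a tangent cone at infinity containing a line at distance $1$ from the base point. Both are impossible.
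\end{proof}

\section{Proof of Theorem \ref{main} and its corollaries}\label{sec5}

In this section $X$ is as in Theorem \ref{main}, so $D(r)=o(r)$ by Corollary \ref{sublin}.

\subsection{Diameter of spheres and volume of small balls}

\begin{lem}\label{width}
For all large $r$, all $x\in\partial B_p(r)$ and all $0<\ell\leq r$,
\begin{equation}\label{wid}
c\min\Bigl\{1,\frac\ell{D(r)}\Bigr\}^N\leq\frac{rV(x,\ell)}{\ell V(r)}\leq C\min\Bigl\{1,\frac\ell{D(r)}\Bigr\},
\end{equation}
where the minimum is $1$ if $D(r)=0$. Moreover,
\begin{equation}\label{Dcomp}
cD(r)\leq D(r')\leq CD(r)\qquad\text{for }r\leq r'\leq2r.
\end{equation}
\end{lem}

\begin{proof}
Write $D=D(r)$ and $s=\max\{\ell,D\}$. The ball $B_x(2s)$ contains $B_p(r+s)\setminus B_p(r)$. So the lower bound in \eqref{wid} follows from \eqref{CY} and the Bishop--Gromov inequality.

By \eqref{CY}, the upper bound reduces to the following claim: there are $\delta,C>0$, depending only on $N$, such that $0<\ell\leq D\leq\delta r$ implies
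$$V(x,\ell)\leq C(\ell/D)^2V(x,D).$$
Suppose not, and take a sequence of counterexamples with $\delta=1/i$ and $C=i$. In each of them choose $y\in\partial B_p(r)$ with $d(y,\gamma_r)\geq D/2$. For every $u$,
$$d(y,\gamma_u)\geq\max\{|u-r|,\ D/2-|u-r|\}\geq D/4.$$
Rescale so that $D=1$ and $V(x,D)=1$, and pass to a pmGH limit based at $x$. The rays converge to a line, and the points $y$ to a point off this line. So the limit has essential dimension at least $2$, which contradicts Proposition \ref{upper}.

Finally, for $D(r')<\ell\leq r$, Corollary \ref{comp} and \eqref{wid} give
$$c\leq\frac{r'V(\gamma_{r'},\ell)}{\ell V(r')}\leq C\frac{rV(\gamma_r,\ell)}{\ell V(r)}\leq C\min\Bigl\{1,\frac\ell{D(r)}\Bigr\}.$$
Letting $\ell\downarrow D(r')$ gives $D(r)\leq CD(r')$. The other inequality is symmetric.
\end{proof}

If $D(r)=0$ for some large $r$, then $D$ vanishes from there on by \eqref{Dcomp}. In proving (1)--(3), we may therefore assume $D(r)>0$ for large $r$.

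\begin{proof}[Proof of Theorem \ref{main}(1)]
For large $R$, Proposition \ref{interp} with $r=1$ and Lemma \ref{width} give a point $z\in B_p(R)\setminus B_p(R/2)$ with
\[c_0V(1)V(R)\leq V(z,\sqrt R)^2\leq C\,V(R)^2/D(R)^2.\qedhere\]
\end{proof}

\subsection{Linear volume growth}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $e=P_1b-b\geq0$ and $\chi_R=\min\{1,(2-d_p/R)_+\}$. Then
$$\int\chi_Re\,dm=-\int_0^1\!\int\langle\nabla\chi_R,\nabla P_tb\rangle\,dm\,dt\leq\frac{V(2R)}R.$$
The right side is bounded as $R\to\infty$, so $e\in L^1(X)$.

We next find a Busemann ray along which $e$ is integrable. For large $L$ and almost every $x\in B_p(1)$, let $\sigma^x:[0,L]\to X$ be the constant speed geodesic from $x$ to $\gamma_L$. For $u\leq L/2$, the map $x\mapsto\sigma^x_u$ pushes $m|_{B_p(1)}$ forward to a measure which is at most $2^Nm$ and is concentrated on $\{|d_p-u|\leq2\}$. Hence
$$\int_{B_p(1)}\int_0^{L/2}e(\sigma^x_u)\,du\,dm(x)\leq2^{N+2}\int e\,dm.$$
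For each $L$, choose $x$ for which the inner integral is at most its average. As $L\to\infty$, these geodesics subconverge to a Busemann ray $\sigma$ with $d(p,\sigma_0)\leq1$ and $\int_0^\infty e_1(u)\,du<\infty$. Since $e_1$ is nonnegative and nonincreasing, $\int_0^\infty u|e_1'(u)|\,du<\infty$.

By Lemma \ref{ray}, the inequality $\Delta P_1b\geq0$ and the Cauchy--Schwarz inequality, for $u>v>0$,
$$S_1(\sigma_u)\geq S_1(\sigma_v)-\Bigl(N\log\frac uv\int_v^\infty s|e_1'(s)|\,ds\Bigr)^{1/2}.$$
Since $v$ is arbitrary, $S_1(\sigma_u)\geq-o(\sqrt{\log u})$. The number $r=d(p,\sigma_u)$ satisfies $|r-u|\leq1$ and takes all large values. By \eqref{SV} and \eqref{wid} with $\ell=1$,
\[D(r)\leq C\frac{V(r)}re^{-S_1(\sigma_u)}\leq\exp\bigl(o(\sqrt{\log r})\bigr).\qedhere\]
\end{proof}

\subsection{The sharp exponent}

\begin{prop}\label{step}
Given $\alpha,q>0$, there is $C=C(N,\alpha,q)$ such that, for every $\Lambda\geq2$ and all sufficiently large $R$,
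\begin{multline}\label{stepineq}
2(\alpha+q)\log\frac{D(\Lambda R)}{D(R)}\\
\leq\bigl(\alpha^2+(N-2)q^2\bigr)\log\Lambda+(1+2q)\log\frac{V(\Lambda R)}{\Lambda V(R)}+C.
\end{multline}
\end{prop}

\begin{proof}
In this proof $C$ may depend on $N,\alpha,q$, but not on $\Lambda$. Put $a=\alpha+q$ and $\kappa=(\alpha-q)/2$, so that $2a\kappa=\alpha^2-q^2$. It suffices to prove \eqref{stepineq} along a subsequence of any given sequence $R_i\to\infty$.

\emph{Step 1: the blow-down.} Since $D(r)=o(r)$, we may assume that the spaces $X_i=(X,p,d/R_i,m_i)$, with $m_i=m/V(R_i)$, converge to $([0,\infty),e^{\psi(u)}du)$ based at $0$. Concavity of $e^{\psi/N}$ gives $0\leq u\psi'\leq N$. Hence $e^{\psi(u)}$ is comparable to $\frac1u\int_0^ue^\psi$, and for large $i$,
\begin{equation}\label{psi}
|\psi(1)|\leq C,\qquad\Bigl|\psi(\Lambda)-\log\frac{V(\Lambda R_i)}{\Lambda V(R_i)}\Bigr|\leq C.
\end{equation}

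We also write $u$ for the function $d_p/R_i$ on $X_i$. The measures $u_\#m_i$ converge weakly to $e^\psi du$, and their densities are locally uniformly bounded on $(0,\infty)$. So any Lipschitz function of $u$ with compact support in $(0,\infty)$ converges strongly in $W^{1,2}$.

For $s\in\R$, let $t=t_i(s)=(e^sD(R_i)/R_i)^2$, which tends to $0$ as $i\to\infty$. Using the heat flow of $X_i$, define
$$F_i(x,s)=S_t(x)-\tfrac12\log t,\qquad\text{so that}\quad\partial_sF_i=I_t-1.$$
Put $r=uR_i$ and $\ell=e^sD(R_i)$. By \eqref{SV},
\begin{equation}\label{F}
\Bigl|F_i(x,s)-\log\frac{rV(x,\ell)}{\ell V(r)}-\log\frac{V(uR_i)}{uV(R_i)}\Bigr|\leq C.
\end{equation}
By Lemma \ref{width}, $F_i$ is bounded, uniformly for large $i$, when $(u,s)$ stays in a compact subset of $(0,\infty)\times\R$.

\emph{Step 2: the test functions.} Choose $g\in C_c^\infty(0,\infty)$ with $g'=u^\alpha$ on $[\frac12,2\Lambda]$. Its Laplacian $g''+\psi'g'$ is bounded, so Lemma \ref{approx} gives approximations $g_i$.

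Apply \eqref{key} to $g_i$. Bound $\lip$ from below by the weak gradient and discard the term containing $|\nabla S_t|^2$. The resulting inequality holds almost everywhere for all rational $\eta$, hence for all $\eta$. Take $\eta=-au^{\alpha-1}$, and use $y^2/N\geq2\zeta y-N\zeta^2$ with $y=\Delta P_tg_i+\eta I_t$ and $\zeta=-qu^{\alpha-1}$. After division by $2t$, we get
\begin{multline}\label{point}
-2a\bigl(u^{\alpha-1}\langle\nabla P_tg_i,\nabla F_i\rangle+\kappa u^{2\alpha-2}\partial_sF_i\bigr)\\
\leq Q_i-2\alpha u^{\alpha-1}\Delta P_tg_i+\bigl(\alpha^2+(N-1)q^2\bigr)u^{2\alpha-2},
\end{multline}
where $Q_i=(P_t|\nabla g_i|^2-|\nabla P_tg_i|^2)/2t$.

Let $\chi$ be a smooth function supported in $[\frac12,2\Lambda]$, equal to $1$ on $[1,\Lambda]$ and monotone on the two remaining intervals. Let $\theta\geq0$ be smooth and supported in $[0,1]$, with integral $1$. We multiply \eqref{point} by
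$$\omega=u^{1-2\alpha}e^{-\psi(u)}\chi(u)\,\theta(s-\kappa\log u)$$
and integrate, first over $X_i$ and then in $s$.

\emph{Step 3: the left side.} After integration by parts it equals
$$2a\iint F_i\bigl[\dv(\omega u^{\alpha-1}\nabla P_tg_i)+\kappa u^{2\alpha-2}\partial_s\omega\bigr]\,dm_i\,ds.$$
The bracket is uniformly bounded. For each $s$ it converges strongly in $L^2$ to
$$e^{-\psi}\bigl(\partial_u+\kappa u^{-1}\partial_s\bigr)\bigl(\chi(u)\theta(s-\kappa\log u)\bigr)=e^{-\psi}\chi'(u)\,\theta(s-\kappa\log u).$$
Since $F_i$ is uniformly bounded on the support, replacing the bracket by this continuous function of $(u,s)$ causes an error $o(1)$.

The integrals of the positive and negative parts of this function both tend to $1$. On the support of the positive part we have $u\in[\frac12,1]$ and $|s|\leq C$, so $F_i\geq-C$ by \eqref{F} and Lemma \ref{width}. On the support of the negative part we have $u\in[\Lambda,2\Lambda]$ and $|s-\kappa\log\Lambda|\leq C$. There \eqref{psi}, \eqref{F} and Lemma \ref{width} give
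$$F_i\leq\psi(\Lambda)+\kappa\log\Lambda-\log\frac{D(\Lambda R_i)}{D(R_i)}+C.$$
So for large $i$ the left side is at least
\begin{equation}\label{left}
2a\Bigl(\log\frac{D(\Lambda R_i)}{D(R_i)}-\kappa\log\Lambda-\psi(\Lambda)\Bigr)-C.
\end{equation}

\emph{Step 4: the right side.} Fix $s$. From
$$|\nabla P_tg_i|^2\geq|\nabla g_i|^2+2\langle\nabla g_i,\nabla(P_tg_i-g_i)\rangle$$
we see that $\int\omega Q_i\,dm_i$ is at most
$$\frac1t\int_0^t\!\int\Bigl(-\frac12\langle\nabla P_\tau\omega,\nabla|\nabla g_i|^2\rangle+\dv(\omega\nabla g_i)\,P_\tau\Delta g_i\Bigr)\,dm_i\,d\tau.$$
This expression is bounded uniformly in $i$ and $s$. By Lemma \ref{approx}, $|\nabla g_i|^2$ converges weakly in $W^{1,2}$, and the other factors converge strongly. With $\Omega=\omega e^\psi$, the limit is
$$\int\bigl(-\omega'e^\psi g'g''+(\Omega g')'(g''+\psi'g')\bigr)\,du=\int\bigl(\Omega(g'')^2+\psi'(\Omega(g')^2)'\bigr)\,du.$$
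Since $\int\Omega\,ds=u^{1-2\alpha}\chi$, we obtain
$$\limsup_{i\to\infty}\iint\omega Q_i\,dm_i\,ds\leq\int\Bigl(\alpha^2\frac\chi u+\psi'(u\chi)'\Bigr)\,du.$$
The other two terms in \eqref{point} pass directly to the limit. So the upper limit of the whole right side is at most
\begin{multline*}
\int\Bigl((N-1)q^2\frac\chi u+(1-2\alpha)\chi\psi'+u\psi'\chi'\Bigr)\,du\\
\leq(N-1)q^2\log\Lambda+(1-2\alpha)\psi(\Lambda)+C.
\end{multline*}
Comparing with \eqref{left} and using \eqref{psi} gives \eqref{stepineq}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
In (2) we may assume $\beta>0$, by continuity of $\alpha_N$. Take $\alpha=\alpha_N(\beta)>\beta$ and $q=(\alpha-\beta)/(N-2)$. Then
\begin{equation}\label{kasner}
\alpha-(N-2)q=\alpha^2+(N-2)q^2=\beta,
\end{equation}
and consequently $\beta+(1+2q)\beta=2(\alpha+q)\alpha$. Fix $\Lambda$ and a large $R_1$. Sum \eqref{stepineq} over $R=\Lambda^jR_1$, and use \eqref{Dcomp} for the intermediate radii. This gives
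$$\limsup_{r\to\infty}\frac{\log D(r)}{\log r}\leq\alpha+\frac{C(N,\beta)}{\log\Lambda}.$$
Letting $\Lambda\to\infty$ proves (2).

It remains to treat the level sets of $b$. Let $r$ be large, $b(x)=r$ and $s=d(p,x)$. Then $s-D(s)\leq r\leq s$, so $s\leq2r$. By \eqref{Dcomp},
$$d(x,\gamma_r)\leq D(s)+s-r\leq2D(s)\leq CD(r).$$
Hence $\diam(b^{-1}(r))\leq CD(r)$.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{pi1}]
We may assume the manifold is noncompact. If it splits, the other factor is compact by \eqref{CY}, and we are done. Otherwise $D(r)=o(r)$. Sormani \cite{Sor00b} proved that this implies finite generation under nonnegative Ricci curvature.
\end{proof}

\begin{proof}[Proof of Corollary \ref{harm}]
We use the standard oscillation argument, compare \cite{Kas}. Let $f$ be harmonic and nonconstant, and let $w(s)$ be its oscillation on $\{d_p\leq s\}$. By the maximum principle, $w(s)$ is also its oscillation on $\partial B_p(s)$. By the Cheng--Yau estimate \cite{J14}, the Lipschitz constant of $f$ on $B_x(\rho/4)$ is at most $C\rho^{-1}\osc_{B_x(\rho)}f$.

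Let $r$ be large and $s\in[r,2r]$. Take $x=\gamma_s$ and $\rho=C'(1+D(r))$, with $C'=C'(N)$ large. By \eqref{Dcomp} we get $w(s)\leq\frac12w(s+\rho)$. Iterating,
$$w(2r)\geq\exp\Bigl(\frac{cr}{1+D(r)}\Bigr)w(r).$$
By Theorem \ref{main}(1), $w(2r)/w(r)\to\infty$, which excludes polynomial growth. Theorem \ref{main}(3) gives the second assertion.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec6}

We use the classical construction by doubly warped products. Let $n=N-2\geq2$. The Ricci eigenvalues of $dr^2+f(r)^2d\vartheta^2+h(r)^2g_{S^n}$ are
$$-\frac{f''}f-n\frac{h''}h,\qquad-\frac{f''}f-n\frac{f'h'}{fh},\qquad-\frac{h''}h-\frac{f'h'}{fh}+(n-1)\frac{1-(h')^2}{h^2}.$$

\begin{lem}\label{cap}
Let $f,h$ be smooth positive functions on $[1,\infty)$ such that $h'$ and $h''/h$ are bounded, and
\begin{equation}\label{cond}
f'>0,\qquad f''\leq0,\qquad h'<0,\qquad\frac{f''}f+n\frac{h''}h\leq0.
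\end{equation}
Then $\R^2\times S^n$ has a complete smooth metric with nonnegative Ricci curvature for which, as $R\to\infty$,
$$V(R)=O\Bigl(\int_1^{R+1}fh^n\,dr\Bigr),\qquad f(R)=O(D(R)).$$
\end{lem}

\begin{proof}
Let $\zeta:\R\to[0,1]$ be smooth, equal to $0$ near $(-\infty,1]$ and to $1$ on $[1+\delta,\infty)$. Keep $f,h$ on $[1+\delta,\infty)$, and continue them to the left by solving
$$y''=\zeta\frac{f''}fy\qquad\text{and}\qquad y''=\zeta\frac{h''}hy$$
respectively. For small $\delta$, the new functions are positive and satisfy \eqref{cond} on $[1,\infty)$. They are affine for $r\leq1$, and the new $f$ vanishes at some $r_0<1$.

On $[r_0,1]$, replace $h$ by a smooth concave nonincreasing function which is constant near $r_0$ and unchanged near $1$. Multiply $f$ by a constant so that $f'(r_0)=1$. The metric then closes up smoothly at $r_0$, and the first two Ricci eigenvalues are nonnegative. Multiplying $h$ by a small constant makes the third one nonnegative too.

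Take $p\in\{r=r_0\}$. The volume bound is immediate. The sphere $\partial B_p(R)$ contains a whole $\vartheta$-circle at $r=r_0+R$. A path joining antipodal points of this circle either reaches $r=r_0+R/2$ or has length at least $\pi f(r_0+R/2)$. By concavity of $f$,
$$D(R)\geq\min\{R,\ \pi f(r_0+R/2)\}\geq f(r_0+R),$$
and $f(r_0+R)/f(R)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For (1), take $f=r^\alpha$ and $h=r^{-q}$, with $\alpha,q$ as in \eqref{kasner}. Then $f''/f+nh''/h=0$ and $fh^n=r^\beta$, so Lemma \ref{cap} applies.

For (2), choose $\lambda_j\geq8^j$ with $\varepsilon(e^{\lambda_j})\leq2^{-j-3}$. Let $\phi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
$$v(\lambda)=\sum_{j\geq1}2^{-j-2}\lambda_j^{-1/2}\phi(\lambda/\lambda_j).$$
This function is smooth, nonincreasing and square integrable. It has bounded derivative, and $0<v\leq\frac14$. Define $f,h$ by $f(1)=h(1)=1$ and
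$$\frac{f'}f=A:=\frac{v(\log r)}r,\qquad n\frac{h'}h=B-A,\qquad B:=2\int_r^\infty A^2.$$
Then $0<B\leq A/2$, $f''/f=A'+A^2\leq0$, and
$$\frac{f''}f+n\frac{h''}h=-A^2+\frac{(A-B)^2}n\leq0.$$
So Lemma \ref{cap} applies. Since $(\log fh^n)'=B$ and $\int_1^\infty B\leq2\int_0^\infty v^2<\infty$, the volume growth is linear. At $R=e^{\lambda_j}$, for large $j$,
$$\log D(R)\geq\int_0^{\lambda_j}v-O(1)\geq2^{-j-2}\sqrt{\lambda_j}-O(1)\geq\varepsilon(R)\sqrt{\log R}.$$

Finally, a space which splits and has $V(r)=o(r^2)$ has two ends, whereas $\R^2\times S^n$ has one. So these metrics do not split.
\end{proof}

\end{document}
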